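\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A necessary and sufficient condition for Gevrey well-posedness of wave equations with arbitrary time-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let
$$
L=\partial_t^2-\sum_{j,k=1}^n a_{jk}(t)\,\partial_j\partial_k
$$
be a hyperbolic operator on $[0,T]\times\R^n$, so that the matrix $(a_{jk}(t))$ is real, symmetric and nonnegative. When this matrix is Lipschitz continuous and uniformly positive, one has the classical inequality
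\begin{equation}\label{noloss}
\begin{split}
&\sup_{0\le t\le T}\big(\|u(t)\|_{H^1}+\|\partial_tu(t)\|_{L^2}\big)\\
&\qquad\le C\Big(\|u(0)\|_{H^1}+\|\partial_tu(0)\|_{L^2}+\int_0^T\|Lu(t)\|_{L^2}\,dt\Big).
\end{split}
\end{equation}
If either assumption is dropped, stronger norms may be needed on the right-hand side. The \emph{loss of derivatives} is finite if Sobolev norms suffice. Otherwise one has to use Gevrey norms, and the question is which ones.

For uniformly positive matrices, Colombini, De Giorgi and Spagnolo \cite{CDGS} proved that an integral log-Lipschitz condition gives a finite loss. They also proved that H\"older continuity of order $\alpha$ gives well-posedness in the Gevrey classes of index $s<1/(1-\alpha)$. For nonnegative matrices of class $C^{k,\alpha}$ the range is $s<1+(k+\alpha)/2$, see \cite{CJS}, and smoothness does not prevent an infinite loss \cite{CS}. Tarama \cite{T} showed that the modulus of continuity is not what decides the matter: in the uniformly positive case, \eqref{noloss} follows from the Zygmund condition
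\begin{equation}\label{zyg}
\int_\tau^{T-\tau}|a_{jk}(t+\tau)+a_{jk}(t-\tau)-2a_{jk}(t)|\,dt\le C\tau .
\end{equation}
Coefficients which depend also on $x$ are treated in \cite{CL}, \cite{CDFM} and \cite{CDF}. The last paper, by Colombini, Del Santo and Fanelli, is our starting point. It obtains an estimate without loss under a Zygmund condition in $t$ and a Lipschitz condition in $x$.

All these conditions are sufficient ones. Their optimality means that a larger class contains some bad coefficient, or a residual set of them \cite{CC}, \cite{GG1}. It does not say whether a \emph{given} coefficient is bad. Recently Ghisi and Gobbino \cite{GG2} derived much of the theory from a single variational scheme, in which errors are estimated in absolute value. They also constructed coefficients with no loss, and with hardly more than half a derivative, which lie far outside that scheme. So the basic question remains: which property of the coefficients determines the class in which the Cauchy problem is well posed?

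We answer this question for Gevrey classes. For \emph{every} nonnegative matrix with entries in $L^1(0,T)$ we give a formula for the critical index $s_*$: the Cauchy problem is well posed for $1<s<s_*$ and ill posed for $s>s_*$. The formula involves only averages of the propagation speed and Fourier integrals of its logarithm. No regularity is assumed, and the speed may vanish on an arbitrary set. One special case is particularly simple. If $c$ is measurable and lies between two positive constants, then $\partial_t^2-c(t)^2\partial_x^2$ is well posed in all Gevrey classes if and only if, for every $\varepsilon>0$,
$$
\int_0^T c(t)\log c(t)\,\exp\Big(i\eta\int_0^tc\Big)\,dt=O(|\eta|^{-1+\varepsilon})\qquad\text{as }|\eta|\to\infty .
$$
We know of no earlier necessary and sufficient condition for general rough coefficients.

The formula does not detect logarithmic factors, so it does not separate finite from infinite loss. For that purpose we prove a second criterion, which is exact but less explicit. A strictly hyperbolic operator with bounded measurable coefficients has a finite loss if and only if it admits an energy of Tarama's form with suitable bounds. It follows that bounded time-dependent lower order terms can neither create nor remove an infinite loss.

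The proof combines two ideas. The first is to move the frequency into the complex plane. The Riccati equation then produces an energy whose error is controlled by an average of the growth at real frequencies. This error is a version of the entropy which Bessonov and Denisov \cite{BD1}, \cite{BD2} used to characterize strings in the Szeg\H{o} class, and our quantity $P$ below is modelled on their oscillation sums. We use the entropy along every vertical line of the half plane and at every scale. The second idea is a dyadic comparison between the propagator and its linear approximation, which works in both directions. It belongs to the family of Young-type estimates for differential equations, see \cite{Ly} and the appendices of \cite{OSTTW}. Here it is used at the critical variation exponent $2$, at the price of a logarithm.

\medbreak
The results are stated in Section \ref{s:main}. Section \ref{s:tools} contains the energies and the estimates at complex frequencies. The main theorem is proved in Section \ref{s:proof}, and the strictly hyperbolic case is the subject of Section \ref{s:strict}.

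\section{Main results}\label{s:main}

Let $a_{jk}=a_{kj}\in L^1(0,T)$ be real functions such that
\begin{equation}\label{hyp}
\sum_{j,k}a_{jk}(t)\xi_j\xi_k\ge0\quad\text{for all }t,\xi,\qquad \int_0^T\sum_j a_{jj}(t)\,dt\le M .
\end{equation}
Write $\xi=\lambda\omega$ with $|\omega|=1$. The speed in the direction $\omega$ is
$$
c(t)=\Big(\sum_{j,k}a_{jk}(t)\omega_j\omega_k\Big)^{1/2}\quad\text{for }t\in[0,T],
$$
and we put $c(t)=1$ for all other $t\in\R$. The dependence on $\omega$ is usually not displayed. The \emph{travel time} and its inverse are
$$
\tau(t)=\int_0^tc,\qquad t_\sigma=\min\{t:\tau(t)=\sigma\}.
$$
We set $S=\tau(T)$ and
$$
h(\sigma)=c(t_\sigma),\qquad b(\sigma)=\log h(\sigma).
$$
For Borel functions $f\ge0$ we have
\begin{equation}\label{change}
\int f(t_\sigma)\,d\sigma=\int f(t)c(t)\,dt .
\end{equation}
Hence $0<h<\infty$ almost everywhere, and $h$ and $1/h$ are locally integrable. So $b$ is integrable, and it vanishes outside $[0,S]$.

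We attach two quantities to a frequency $\lambda\ge2$. For a bounded interval $I$ let
$$
\ell(I)=\Big(|I|\int_Ic^2\Big)^{1/2}.
$$
Then $\ell(I)\ge\int_Ic$, with equality only if $c$ is constant on $I$. The first quantity measures the oscillation of $c$ within one wavelength:
$$
P(\lambda)=\lambda\,\sup\sum_k\Big(\ell(I_k)-\int_{I_k}c\Big).
$$
The supremum is over the finite families of non-overlapping intervals with $\lambda\ell(I_k)\le4$.

The second quantity measures resonance. For $J=[\sigma,\sigma']$ we define $F_J=\frac12\int_Je^{2i\lambda s}\,db(s)$ through integration by parts:
$$
F_J=\frac12\Big(b(\sigma')e^{2i\lambda\sigma'}-b(\sigma)e^{2i\lambda\sigma}\Big)-i\lambda\int_Jb(s)e^{2i\lambda s}\,ds .
$$
For a nonnegative function $J\mapsto f_J$ of an interval, we write
$$
\langle f_J\rangle_\delta=\frac1\delta\int_\R f_{[\sigma,\sigma+\delta]}\,d\sigma .
$$
We put
$$
Q(\lambda,\delta)=\big\langle\min\{1,|F_J|^2\}\big\rangle_\delta,\qquad
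N(\lambda)=1+P(\lambda)+\sup_{1/\lambda\le\delta\le1}Q(\lambda,\delta).
$$
Only intervals which meet $[0,T]$, respectively $[0,S]$, contribute, so $1\le N(\lambda)\le C\lambda$. Finally, let
$$
\kappa=\limsup_{\lambda\to\infty}\ \sup_{|\omega|=1}\frac{\log N(\lambda)}{\log\lambda}\in[0,1].
$$

For $s>1$ and $r\in\R$, let $\cG^s_r$ be the space with norm $\|f\|_{s,r}=\|e^{r|\xi|^{1/s}}\hat f\|_{L^2}$. It consists of Gevrey functions if $r>0$ and of ultradistributions if $r<0$. The Cauchy problem is solved, as usual, as an ordinary differential equation for each $\xi$. Our main result says that the critical index is $s_*=1/\kappa$.

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $s>1$.
\begin{itemize}
\item[i)] If $s\kappa<1$, then for all $r'<r$ there is a constant $C$ such that every solution satisfies
\begin{equation*}
\begin{split}
&\sup_{0\le t\le T}\big(\|u(t)\|_{s,r'}+\|\partial_tu(t)\|_{s,r'}\big)\\
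&\qquad\le C\Big(\|u(0)\|_{s,r}+\|\partial_tu(0)\|_{s,r}+\int_0^T\|Lu(t)\|_{s,r}\,dt\Big).
\end{split}
\end{equation*}
\item[ii)] If $s\kappa>1$, then for every $r>0$ there are data in $\cG^s_r$ for which the solution of $Lu=0$ has $(u(T),\partial_tu(T))\notin\cG^s_{-r}\times\cG^s_{-r}$.
\end{itemize}
\end{theorem}

The theorem follows from a two-sided estimate at each frequency. If $v''+\lambda^2c^2v=0$, then $Y=(v,v'/\lambda)$ solves
\begin{equation}\label{sys}
Y'=\lambda\cA(t)Y,\qquad \cA=\begin{pmatrix}0&1\\-c^2&0\end{pmatrix}.
\end{equation}
For real $\lambda$, let $U_\lambda(t)$ be the fundamental matrix with $U_\lambda(0)=\mathrm{Id}$. Note that $\|U_{-\lambda}(t)\|=\|U_\lambda(t)\|$.

\begin{theorem}\label{twosided}
There is a constant $C$, depending only on $T$ and $M$, such that for all $\omega$ and all $\lambda\ge2$
\begin{align}
\sup_{0\le t\le T}\log\|U_\lambda(t)\|&\le C(\log\lambda)^2N(\lambda),\label{upper}\\
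N(\lambda)&\le C(\log\lambda)^2\Big(1+\sup_{1\le y\le2\lambda}\int_\R\frac{y\log\|U_\eta(T)\|}{(\eta-\lambda)^2+y^2}\,d\eta\Big).\label{lower}
\end{align}
\end{theorem}

Suppose now that, for some $\lambda_0,\Lambda_0>0$,
\begin{equation}\label{strict}
\lambda_0|\xi|^2\le\sum_{j,k}a_{jk}(t)\xi_j\xi_k\le\Lambda_0|\xi|^2 .
\end{equation}
In this case a single Fourier transform determines $\kappa$ up to a factor $2$.

\begin{corollary}\label{fourier}
Assume \eqref{strict}. Let $\theta$ be the infimum of the numbers $\theta'\ge0$ such that $|\hat b(\eta)|\le C(1+|\eta|)^{\theta'-1}$ uniformly in $\eta$ and $\omega$. Then
$$
\theta\le\kappa\le2\theta,
$$
and both bounds are attained. In particular, the Cauchy problem is well posed in all Gevrey classes if and only if $\theta=0$.
\end{corollary}

For the last result, consider the complete operator
$$
\tilde L=L+d_0(t)\partial_t+\sum_jd_j(t)\partial_j+d(t),
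$$
with complex bounded measurable lower order coefficients. Let $w(\lambda)$ be either $\log(2+\lambda)$ or $(1+\lambda)^\alpha$ with $0<\alpha<1$. We say that $\tilde L$ has \emph{loss $w$} if, for some $C$, the solutions of $\tilde Lu=0$ satisfy
$$
\sup_{0\le t\le T}\|(u,\partial_tu)(t)\|_{H^1\times L^2}\le C\,\|e^{Cw(|D|)}(u,\partial_tu)(0)\|_{H^1\times L^2}.
$$
For the logarithmic weight this means a finite loss of derivatives.

\begin{theorem}\label{exact}
Assume \eqref{strict}. The following statements are equivalent.
\begin{itemize}
\item[i)] $\tilde L$ has loss $w$ for some choice of the lower order terms.
\item[ii)] $\tilde L$ has loss $w$ for every choice of the lower order terms.
\item[iii)] There is a constant $C$ such that, for all $\omega$ and all $\lambda\ge2$, some absolutely continuous function $m:[0,T]\to\{\re m>0\}$ satisfies
$$
\int_0^T\frac{|m'+i\lambda(c^2-m^2)|+1+|m|^2}{\re m}\,dt\le Cw(\lambda).
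$$
\end{itemize}
\end{theorem}

We add some comments on these statements.

\begin{rem}
If $b$ satisfies the integral Zygmund condition \eqref{zyg} on $\R$, then the shift $\pi/|\eta|$ gives $\hat b(\eta)=O(1/|\eta|)$. Corollary \ref{fourier} shows that, at the level of Gevrey classes, this consequence of the condition is all that matters, and that it is also necessary up to a factor $|\eta|^\varepsilon$. By Theorem \ref{exact}, the corollary holds for $\tilde L$ as well.
\end{rem}

\begin{rem}
The function $m$ in Theorem \ref{exact} defines the energy
$$
(\re m)\,\lambda^2|v|^2+\frac{|v'-\lambda(\im m)v|^2}{\re m}.
$$
The energy of \cite{CDGS} corresponds to a real regularization $m=c_\varepsilon$ of the speed. The one of \cite{T}, on which \cite{CDFM} and \cite{CDF} are based, corresponds to $m=c_\varepsilon-ic_\varepsilon'/(2\lambda c_\varepsilon)$. So every finite loss estimate can be proved with an energy of this form.
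\end{rem}

\begin{rem}
The term $P$ cannot be omitted in the degenerate case: if $c$ takes only the values $0$ and $1$, then $b=0$ and $Q=0$. Some logarithmic factor is needed in \eqref{upper}, since for $c=0$ on $[0,T]$ the function $N$ is bounded and $\|U_\lambda(T)\|\ge\lambda T$. We do not claim that the exponent $2$ is optimal. Theorem \ref{main} does not decide the endpoint $s=1/\kappa$. A finite loss implies $N(\lambda)=O((\log\lambda)^3)$ by \eqref{lower}, but we do not obtain an exact explicit criterion at that level.
\end{rem}

\section{Preliminary results}\label{s:tools}

In this section and the next one, $\omega$ is fixed and $C$ denotes constants which depend only on $T$ and $M$. We write $U(I)$ for the propagator of \eqref{sys} from the left to the right endpoint of a time interval $I$. For an interval $J=[\sigma,\sigma']$ of travel times we put $J^*=[t_\sigma,t_{\sigma'}]$, so that $\int_{J^*}c=|J|$. Observe that
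\begin{equation}\label{size}
\int_Ic\le1\quad\Longrightarrow\quad |I|\le T+1,\quad\int_Ic^2\le M+1 .
\end{equation}
If $Z$ is a real $2\times2$ matrix of determinant $1$, then $\|Z^{-1}\|=\|Z\|$, and $\|Z\|^2+\|Z\|^{-2}$ is the sum of the squares of the entries.

\subsection{A family of energies}

For $m=m_1+im_2$ with $m_1>0$, let
$$
\Gamma_m=\begin{pmatrix}m_1^{1/2}&0\\-m_2m_1^{-1/2}&m_1^{-1/2}\end{pmatrix}.
$$
This matrix has determinant $1$. For real $g>0$, the matrix $Z=\Gamma_m\Gamma_g^{-1}$ satisfies $(\|Z\|-\|Z\|^{-1})^2=|m-g|^2/(m_1g)$. Therefore
\begin{equation}\label{gauge}
\log\|\Gamma_m\Gamma_g^{-1}\|\le\frac12\,\frac{|m-g|}{(m_1g)^{1/2}},\qquad \|\Gamma_m\|^2\le\frac{1+|m|^2}{m_1}.
\end{equation}

\begin{proposition}\label{energy}
Let $m$ be absolutely continuous with $m_1>0$, and set $\rho=m'+i\lambda(c^2-m^2)$. If $Y'=\lambda\cA Y+f$, then $E=|\Gamma_mY|^2$ satisfies
$$
|E'|\le\frac{|\rho|}{m_1}E+2E^{1/2}|\Gamma_mf| .
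$$
\end{proposition}

\begin{proof}
The contribution of $f$ is clear, and the matrices are real. So it is enough to treat real solutions with $f=0$. Put $\zeta=Y_2+imY_1$. Then $E=|\zeta|^2/m_1$ and $2im_1Y_1=\zeta-\bar\zeta$. Moreover
$$
\zeta'=i\lambda m\zeta+i\rho Y_1,\qquad m_1'=\re\rho-2\lambda m_1m_2 .
$$
These identities give $E'=-\re(\rho\bar\zeta^2)/m_1^2$.
\end{proof}

We identify $\R^2$ with $\C$ by $Y\mapsto Y_1+iY_2$, and denote complex conjugation by $\cC$. A real-linear map of $\C$ has the form $A+B\cC$ with $A,B\in\C$. Its norm is $|A|+|B|$ and its determinant is $|A|^2-|B|^2$. For $J=[\sigma,\sigma']$ we define
\begin{equation}\label{defV}
V_J=e^{i\lambda\sigma'}\,\Gamma_{h(\sigma')}\,U(J^*)\,\Gamma_{h(\sigma)}^{-1}\,e^{-i\lambda\sigma}=A_J+B_J\cC .
\end{equation}
The determinant is $1$, so $|B_J|=\sinh\log\|V_J\|$. If $J$ is the union of two consecutive intervals $J_-$ and $J_+$, then
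\begin{equation}\label{cocycle}
V_J=V_{J_+}V_{J_-},\qquad F_J=F_{J_+}+F_{J_-}.
\end{equation}
We shall see that $F_J$ is the linear approximation of $B_J$.

\subsection{Complex frequencies}

\begin{proposition}\label{entropy}
Let $z=\lambda+iy$ with $\lambda\in\R$ and $y>0$. The equation
\begin{equation}\label{riccati}
m'=-iz(c^2-m^2),\qquad m(0)=1,
\end{equation}
has a solution on $\R$ with $m_1>0$, which is real when $\lambda=0$. It satisfies
\begin{equation}\label{poisson}
K(z):=y\int_\R\frac{|m-c|^2}{m_1}\,dt=\frac2\pi\int_\R\frac{y\,\varphi(\eta)}{(\eta-\lambda)^2+y^2}\,d\eta,
\end{equation}
where $\varphi$ does not depend on $z$ and $0\le\varphi(\eta)\le\log\|U_\eta(T)\|$.
\end{proposition}

\begin{proof}
Solve $Y'=z\cA Y$ with $Y(0)=(1,-i)$, and let $W=\re(iY_2\bar Y_1)$. Then $W(0)=1$ and
\begin{equation}\label{flux}
W'=y\big(c^2|Y_1|^2+|Y_2|^2\big).
\end{equation}
Thus $W\ge1$ for $t\ge0$, while $Y=e^{-izt}(1,-i)$ for $t\le0$. So $m=iY_2/Y_1$ is well defined and $m_1=W/|Y_1|^2>0$. It solves \eqref{riccati} and equals $1$ for $t\le0$. By \eqref{flux},
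$$
(\log W)'=y\,\frac{c^2+|m|^2}{m_1}=2yc+y\,\frac{|m-c|^2}{m_1}.
$$
For $t\ge T$ we have $Y_1=\Theta e^{-iz\tau}+\Theta_1e^{iz\tau}$ and $W=|\Theta|^2e^{2y\tau}-|\Theta_1|^2e^{-2y\tau}$, where
$$
\Theta(z)=\tfrac12e^{izS}\big(Y_1(T)+iY_2(T)\big).
$$
Letting $t\to\infty$ we obtain $K(z)=2\log|\Theta(z)|$.

The function $\Theta$ is entire, and $|\Theta|\ge1$ on the closed upper half plane. So $\log|\Theta|$ is nonnegative and harmonic there, and continuous up to the boundary. By the Herglotz representation it is the Poisson integral of $\varphi=\log|\Theta|$, plus a term $\beta y$ with
$$
\beta=\lim_{y\to\infty}y^{-1}\log|\Theta(iy)|\ge0 .
$$
For real $\eta$ we have $|\Theta(\eta)|\le\|U_\eta(T)\|$.

It remains to show that $\beta=0$, which is a case of Krein's formula for the exponential type. For $z=iy$ the functions $Y_1$ and $iY_2$ are positive on $[0,T]$. If $g>0$ is of class $C^1$, then $H=gY_1+iY_2$ satisfies
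$$
H'\le\big(|g'|/g+y\max\{g,c^2/g\}\big)H .
$$
Hence $\beta+S\le\int_0^T\max\{g,c^2/g\}\,dt$. Let $g\ge\varepsilon$ tend to $c+\varepsilon$ in $L^1$ and almost everywhere. We get $\beta\le\varepsilon T$ for every $\varepsilon>0$.
\end{proof}

Denote by $K_I$ the part of the first integral in \eqref{poisson} which comes from the interval $I$. Since $|c+m|^2=|c-m|^2+4cm_1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{drift}
y\int_I\frac{|c^2-m^2|}{m_1}\,dt\le K_I+2\Big(K_I\,y\int_Ic\Big)^{1/2}.
\end{equation}

The next statement shows that reflections on different intervals cannot cancel at all nearby frequencies.

\begin{proposition}\label{reflect}
For all $\lambda\ge2$ and $\delta>0$,
$$
\big\langle\min\{1,|B_J|^2\}\big\rangle_\delta\le C\,K(\lambda+i/\delta).
$$
\end{proposition}

\begin{proof}
Let $y=1/\delta$, and let $m$ solve \eqref{riccati}. Put
$$
k(\sigma)=\frac{|m(t_\sigma)-h(\sigma)|^2}{m_1(t_\sigma)h(\sigma)}.
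$$
We apply Proposition \ref{energy} at the real frequency $\lambda$, with this function $m$. Then $\rho=y(c^2-m^2)$. For $J=[\sigma,\sigma+\delta]$, the inequalities \eqref{gauge} and \eqref{drift} give
$$
2\log\|V_J\|\le k(\sigma)^{1/2}+k(\sigma+\delta)^{1/2}+K_{J^*}+2K_{J^*}^{1/2}.
$$
Consequently
$$
\min\{1,|B_J|^2\}\le C\big(k(\sigma)+k(\sigma+\delta)+K_{J^*}\big).
$$
By \eqref{change} we have $y\int k\,d\sigma\le K(z)$. A time $t$ belongs to $J^*$ only if $\tau(t)-\delta\le\sigma\le\tau(t)$, so $\langle K_{J^*}\rangle_\delta\le K(z)$ as well.
\end{proof}

\subsection{Oscillation within one wavelength}

For every constant $g>0$,
\begin{equation}\label{defect}
2\Big(\ell(I)-\int_Ic\Big)\le\int_I\frac{(c-g)^2}{g}\,dt,
\end{equation}
with equality if $g|I|=\ell(I)$. For $J=[\sigma,\sigma']$ we set
$$
D_J=\frac1{|J|}\int_{J^*}\frac{(c(t)-h(\sigma))^2}{h(\sigma)}\,dt .
$$

\begin{proposition}\label{propP}
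Let $\lambda\ge2$.
\begin{itemize}
\item[i)] $P(\lambda)\le CK(i\lambda)$.
\item[ii)] If $1/2\le\lambda\delta\le1$, then $\langle\min\{1,D_J\}\rangle_\delta\le CP(\lambda)$.
\item[iii)] If $I_1,\dots,I_p$ are non-overlapping intervals with $\int_{I_k}c\le1/\lambda$, then
$$
\sum_k\log\|U(I_k)\|\le C\big(p+P(\lambda)\big)\log\lambda .
$$
\end{itemize}
\end{proposition}

\begin{proof}
i) Let $m>0$ be the solution of \eqref{riccati} for $z=i\lambda$. It suffices to prove that $\lambda(\ell(I)-\int_Ic)\le CK_I$ whenever $\lambda\ell(I)\le4$. This is clear if $K_I>1$, so let $K_I\le1$. By \eqref{drift}, the oscillation of $\log m$ on $I$ is at most $5K_I^{1/2}$. Also $m\le2c+(c-m)^2/m$, whence $\lambda\int_Im\le9$. Taking for $g$ a value of $m$ on $I$, we find
$$
\lambda\int_I\frac{(c-g)^2}{g}\,dt\le CK_I+CK_I\,\lambda\int_Im\,dt\le CK_I .
$$
Now use \eqref{defect}.

ii) For $k\in\mathbb Z$ let $J_k=[k\delta,(k+2)\delta]$ and $I_k=J_k^*$. If $\lambda\ell(I_k)\le4$, put $p_k=\lambda(\ell(I_k)-2\delta)$. Otherwise put $p_k=2$. In the second case $I_k$ contains an interval $I$ with $\lambda\ell(I)=4$, and $\lambda(\ell(I)-\int_Ic)\ge2$. Treating even and odd $k$ separately, we get $\sum p_k\le2P(\lambda)$. It is therefore enough to show that
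\begin{equation}\label{local}
\frac1\delta\int_{k\delta}^{(k+1)\delta}\min\{1,D_{[\sigma,\sigma+\delta]}\}\,d\sigma\le Cp_k ,
\end{equation}
and only the first case needs a proof.

Let $g=\ell(I_k)/|I_k|$ and $q=(h-g)^2/(hg)$. By \eqref{change} and \eqref{defect},
$$
\int_{J_k}q\,d\sigma\le\int_{I_k}\frac{(c-g)^2}{g}\,dt\le4\delta p_k,\qquad g|I_k|\le8\delta .
$$
If $\sigma\in[k\delta,(k+1)\delta]$ and $q(\sigma)\le1$, then $g\le3h(\sigma)$. From
$$
(c-h(\sigma))^2\le2(c-g)^2+2(g-h(\sigma))^2
$$
we then obtain $D_{[\sigma,\sigma+\delta]}\le24p_k+16q(\sigma)$. The same bound holds trivially for $\min\{1,D_{[\sigma,\sigma+\delta]}\}$ when $q(\sigma)>1$. This proves \eqref{local}.

iii) Cut each $I_k$, from left to right, into pieces with $\lambda\ell=4$ and one last piece with $\lambda\ell\le4$. A piece $I$ of the first kind has $\lambda(\ell(I)-\int_Ic)\ge3$. So there are at most $p+P(\lambda)/3$ pieces in all. For any piece $I$, take $g=\lambda\int_Ic^2+1/\lambda$. Conjugating \eqref{sys} by $\Gamma_g$ and using \eqref{size}, we get
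$$
\|U(I)\|\le\max\{g,1/g\}\exp\Big(\lambda g|I|+\frac\lambda g\int_Ic^2\Big)\le C\lambda .\qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{twosided}}\label{s:proof}

Fix $\lambda\ge2$, and put
$$
R_J=V_J-1-F_J\cC,\qquad \mu_J=\min\{|F_J|,|B_J|\}.
$$
Since $\|R_J\|=|A_J-1|+|B_J-F_J|$, we have
\begin{equation}\label{both}
\|V_J-1\|\le\mu_J+\|R_J\|,\qquad\max\{|F_J|,|B_J|\}\le\mu_J+\|R_J\| .
\end{equation}
We shall estimate $R_J$ in terms of the numbers $\mu_{J'}$, $J'\subset J$. These are small as soon as \emph{one} of $F_{J'}$ and $B_{J'}$ is small. For this reason the same estimate gives both \eqref{upper} and \eqref{lower}.

\subsection{Linearization over one wavelength}

\begin{proposition}\label{cell}
Let $J=[\sigma,\sigma']$, with $1/2\le\lambda|J|\le1$ and $D_J+\mu_J^2\le1$. Then
$$
\|R_J\|\le C_0(D_J+\mu_J^2),\qquad |b(\sigma)|+|b(\sigma')|\le C\log\lambda,
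$$
where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Write $g=h(\sigma)$, $D=D_J$ and $q(t)=(c(t)-g)^2/g$, so that $\lambda\int_{J^*}q\le D$. For a real solution of \eqref{sys}, the function
$$
\phi=e^{i\lambda\tau(t)}\big(g^{1/2}Y_1+ig^{-1/2}Y_2\big)
$$
satisfies
$$
\phi'=-\frac{i\lambda}2\,q\,\phi-i\lambda\,\frac{c^2-g^2}{2g}\,e^{2i\lambda\tau}\,\bar\phi .
$$
Where $c>0$, let $f=\log(c/g)$. Then $q=2c(\cosh f-1)$ and $(c^2-g^2)/(2g)=c\sinh f$. Hence
$$
cf^2\le q,\qquad\Big|\frac{c^2-g^2}{2g}-cf\Big|\le\frac q2 .
$$
Both inequalities remain true where $c=0$, if we put $f=0$ there. So the equation for $\phi$ has the form
$$
\phi'=-i\lambda cf\,e^{2i\lambda\tau}\bar\phi+\mathcal E\phi,\qquad
\int_{J^*}\|\mathcal E\|\le D,\qquad\lambda\int_{J^*}c|f|\le D^{1/2}.
$$
Let $\Pi$ be its propagator over $J^*$, which has determinant $1$. By the Picard series and \eqref{change},
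$$
\log\|\Pi\|\le2D^{1/2},\qquad \Pi=1+F^0\cC+O(D),
$$
where
$$
F^0=-i\lambda\int_J(b(s)-b(\sigma))e^{2i\lambda s}\,ds,\qquad|F^0|\le D^{1/2}.
$$

Let $\gamma=(b(\sigma')-b(\sigma))/2$. The number $F_J$ does not change when a constant is added to $b$. From the definitions we therefore get
$$
V_J=\big(\cosh\gamma+e^{2i\lambda\sigma'}\sinh\gamma\;\cC\big)\Pi,\qquad F_J=\gamma e^{2i\lambda\sigma'}+F^0 .
$$
The factor in front of $\Pi$ has norm $e^{|\gamma|}$. So the first identity gives $|\gamma|\le|B_J|+2D^{1/2}$, and the second gives $|\gamma|\le|F_J|+D^{1/2}$. Thus $|\gamma|\le\mu_J+2D^{1/2}\le3$. Expanding the product, we obtain $\|R_J\|\le C(\gamma^2+D)$, which is the first claim.

The inequality $D\le1$ reads $g^{-1}\int_{J^*}c^2+g|J^*|\le3|J|$. Since $|J|^2\le|J^*|\int_{J^*}c^2$, it implies
$$
g\le\frac3{|J|}\int_{J^*}c^2,\qquad \frac1g\le\frac{3|J^*|}{|J|}.
$$
By \eqref{size} both numbers are at most $C\lambda$. Together with $|\gamma|\le3$, this proves the second claim.
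\end{proof}

\subsection{Dyadic linearization}\label{ss:dyadic}

Let $1/2\le\lambda\delta_0\le1$, let $\nu\ge0$ be an integer, and let $\sigma_*\in[0,2^\nu\delta_0]$. For $0\le j\le\nu$, consider the family
$$
\cD_j=\big\{\sigma_*+2^j\delta_0\,[k,k+1]:k\in\mathbb Z\big\}.
$$
The members of these families are called dyadic intervals, and those of $\cD_0$ are called \emph{cells}. For almost every $\sigma_*$, the function $h$ is positive and finite at all their endpoints. For every $f_J\ge0$,
\begin{equation}\label{mean}
\text{the mean over $\sigma_*$ of }\sum_{J\in\cD_j}f_J\text{ equals }\langle f_J\rangle_{2^j\delta_0}.
\end{equation}
We set
$$
x_J=\begin{cases}\min\{1,D_J+\mu_J^2\}&\text{if }J\in\cD_0,\\ \min\{1,\mu_J^2\}&\text{if }J\in\cD_j,\ j\ge1,\end{cases}
\qquad X_J=\sum_{J'\subset J}x_{J'},
$$
where the sum is over the dyadic subintervals of $J$, including $J$. Let $C_1=C_0+2$. We call $J$ \emph{good} if
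$$
X_J\le\frac1{C_1^2(\nu+1)},
$$
and \emph{bad} otherwise. Dyadic subintervals of a good interval are good, and no truncation occurs in their weights $x_{J'}$.

\begin{proposition}\label{tree}
If $J$ is good, then $\|R_J\|\le C_1X_J$. Consequently
$$
\|V_J-1\|+|F_J|\le CX_J^{1/2}.
$$
\end{proposition}

\begin{proof}
For cells this is Proposition \ref{cell}. We proceed by induction on the length of $J$. If $J_-$ and $J_+$ are the halves of $J$, then \eqref{cocycle} gives
$$
R_J=R_{J_+}+R_{J_-}+(V_{J_+}-1)(V_{J_-}-1).
$$
We iterate this identity down to the cells, and use \eqref{both} and the induction hypothesis:
\begin{align*}
\|R_J\|&\le C_0X_J+\frac12\sum_{J'\subsetneq J}\|V_{J'}-1\|^2\\
&\le C_0X_J+\sum_{J'\subsetneq J}\big(\mu_{J'}^2+C_1^2X_{J'}^2\big).
\end{align*}
Among the subintervals of a given length, the sum of the $X_{J'}$ is at most $X_J$. There are at most $\nu$ lengths, so
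$$
\|R_J\|\le(C_0+1)X_J+C_1^2\nu X_J^2\le C_1X_J .
$$
The second assertion follows from \eqref{both}.
\end{proof}

\subsection{The lower estimate}

Let $1/\lambda\le\delta\le1$. Choose $\nu$ so that $\delta_0=2^{-\nu}\delta$ satisfies $1/2<\lambda\delta_0\le1$. Then $\nu+1\le C\log\lambda$. Every $J\in\cD_\nu$ satisfies
$$
\min\{1,|F_J|^2\}\le C(\nu+1)X_J .
$$
For good intervals this follows from Proposition \ref{tree}, and for bad ones from the definition. We sum over $J$, use $\mu_{J'}\le|B_{J'}|$, and average over $\sigma_*$ by \eqref{mean}. This gives
$$
Q(\lambda,\delta)\le C(\nu+1)\Big(\big\langle\min\{1,D_J\}\big\rangle_{\delta_0}+\sum_{j=0}^\nu\big\langle\min\{1,|B_J|^2\}\big\rangle_{2^j\delta_0}\Big).
$$
By Propositions \ref{reflect} and \ref{propP},
$$
N(\lambda)\le C(\log\lambda)^2\Big(1+K(i\lambda)+\sup_{1\le y\le2\lambda}K(\lambda+iy)\Big).
$$
A comparison of the Poisson kernels in \eqref{poisson} shows that $K(i\lambda)\le3K(\lambda+i\lambda)$. So \eqref{lower} follows from Proposition \ref{entropy}.

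\subsection{The upper estimate}

Take $\delta_0=1/\lambda$ and $\nu=\lfloor\log_2\lambda\rfloor$. This time we use $\mu_J\le|F_J|$. By \eqref{mean} and Proposition \ref{propP} ii), we can fix $\sigma_*$ in such a way that
\begin{equation}\label{total}
X:=\sum_{j=0}^\nu\sum_{J\in\cD_j}x_J\le C(\nu+1)N(\lambda).
\end{equation}
Call a cell \emph{singular} if $x_J=1$, and \emph{regular} otherwise. There are at most $X$ singular cells.

Let $\mathcal P$ consist of the regular bad cells and of the maximal good intervals which meet $[0,S]$. These intervals do not overlap. Each family $\cD_j$ contains at most $C(\nu+1)X$ bad intervals. A maximal good interval is either one half of a bad interval or a member of $\cD_\nu$, and at most $C$ members of $\cD_\nu$ meet $[0,S]$. Hence
$$
\#\mathcal P\le C(\nu+1)^2(1+X).
$$
By Propositions \ref{cell} and \ref{tree}, we have $\log\|V_J\|\le CX_J^{1/2}$ for $J\in\mathcal P$. The Cauchy--Schwarz inequality then yields
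\begin{equation}\label{sumP}
\sum_{J\in\mathcal P}\log\|V_J\|\le C(X\,\#\mathcal P)^{1/2}\le C(\nu+1)(1+X).
\end{equation}
Intervals disjoint from $[0,S]$ have $V_J=1$.

Now fix $t\in[0,T]$. Let $\sigma_0<0$ be an endpoint of a member of $\cD_\nu$. Let $\sigma_1$ be the largest endpoint of a cell such that $t_{\sigma_1}\le t$. The propagator over $[t_{\sigma_0},0]$ is a rotation, so
$$
\|U_\lambda(t)\|=\|U([t_{\sigma_0},t])\| .
$$
We split this propagator into factors of two kinds.

The factors of the first kind correspond to the singular cells in $[\sigma_0,\sigma_1]$ and to the final interval $[t_{\sigma_1},t]$. By Proposition \ref{propP} iii), the logarithms of their norms add up to at most $C(1+X+P(\lambda))\log\lambda$.

The remaining cells of $[\sigma_0,\sigma_1]$ form at most $X+1$ blocks of consecutive regular cells. For such a block $J$, formula \eqref{defV} and the second claim of Proposition \ref{cell} give
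$$
\log\|U(J^*)\|\le C\log\lambda+\log\|V_J\| .
$$
A good interval contains no singular cell. So the blocks are tiled by members of $\mathcal P$, by intervals with $V_J=1$, and by at most $\nu$ further good intervals. The latter occur when $\sigma_1$ lies in the interior of a maximal good interval, and each of them has $\log\|V_J\|\le C$. By \eqref{cocycle} and \eqref{sumP}, we conclude that
$$
\log\|U_\lambda(t)\|\le C\big(1+X+P(\lambda)\big)\log\lambda .
$$
Together with \eqref{total}, this is \eqref{upper}. Theorem \ref{twosided} is proved.

\subsection{Final estimate}

We now prove Theorem \ref{main}. For $|\xi|\le2$, the fundamental matrix for $(\hat u,\partial_t\hat u)$ and its inverse are bounded, by Gr\"onwall's lemma. For $|\xi|\ge2$, this matrix is conjugate to $U_{|\xi|}(t)$ by $\mathrm{diag}(1,|\xi|)$.

Suppose that $s\kappa<1$, and choose $\kappa<\kappa'<1/s$. By \eqref{upper},
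$$
\|U_\lambda(t)^{-1}\|=\|U_\lambda(t)\|\le\exp(C\lambda^{\kappa'})
$$
for $\lambda\ge2$, uniformly in $t$ and $\omega$. Duhamel's formula and Plancherel's theorem give i).

Suppose next that the conclusion of ii) fails for some $r>0$. Then the fundamental matrix at time $T$, multiplied by $e^{-2r|\xi|^{1/s}}$, maps $L^2$ into $L^2$. It is continuous in $\xi$, and therefore bounded. So
$$
\log\|U_\eta(T)\|\le C(1+|\eta|)^{1/s}
$$
for all $\eta$ and $\omega$. Since $s>1$, the integral in \eqref{lower} is at most $C\lambda^{1/s}$. Hence $\kappa\le1/s$, which proves ii). \qed

\section{The strictly hyperbolic case}\label{s:strict}

In this section \eqref{strict} holds, so $b$ is bounded uniformly in $\omega$. The constants may now depend on $\lambda_0$, $\Lambda_0$, the lower order terms and the exponents involved.

\subsection{Proof of Corollary \ref{fourier}}

Since $c$ lies between two positive constants, \eqref{defect} shows that
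\begin{equation}\label{variance}
\ell(J^*)-|J|\quad\text{is comparable to}\quad\min_{k\in\R}\int_J|b-k|^2\,d\sigma .
\end{equation}

We first prove that $\kappa\le2\theta$. We may assume that $\theta<1/2$, and we take $\theta<\theta'<1/2$. Split $b=b_1+b_2$, where $\hat b_1$ is the restriction of $\hat b$ to $|\eta|\le\lambda$. If $|J|\le4/\lambda$, Poincar\'e's inequality bounds the minimum in \eqref{variance} by $C\int_J(\lambda^{-2}|b_1'|^2+|b_2|^2)$. Hence
$$
P(\lambda)\le C\lambda\int_\R\min\{1,\eta^2/\lambda^2\}\,|\hat b(\eta)|^2\,d\eta\le C\lambda^{2\theta'}.
$$
The Fourier transform of $\sigma\mapsto F_{[\sigma,\sigma+\delta]}$ is
$$
\frac{e^{i\eta\delta}-1}{2\eta}\,(\eta-2\lambda)\,\hat b(\eta-2\lambda).
$$
So, for $1/\lambda\le\delta\le1$,
$$
Q(\lambda,\delta)\le\frac C\delta\int_\R\min\{\delta^2,\eta^{-2}\}\,(\lambda+|\eta|)^{2\theta'}\,d\eta\le C\lambda^{2\theta'}.
$$
Thus $\kappa\le2\theta'$, and the claim follows.

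To prove that $\theta\le\kappa$, use the families of Subsection \ref{ss:dyadic} with $\delta_0=1/\lambda$ and $\nu=\lfloor\log_2\lambda\rfloor$. By \eqref{mean}, for some $\sigma_*$ at most $(\nu+1)N(\lambda)$ dyadic intervals have $|F_J|>1$. Start from the members of $\cD_\nu$ which meet $[0,S]$, and bisect every interval with $|F_J|>1$ that is not a cell. The process ends with at most $CN(\lambda)\log\lambda$ intervals. Each of them has $|F_J|\le C$, because $|F_J|\le2\|b\|_{L^\infty}$ for cells. The sum of these numbers $F_J$ is $-i\lambda\hat b(-2\lambda)$. Therefore
$$
\lambda|\hat b(\pm2\lambda)|\le CN(\lambda)\log\lambda,
$$
and $\theta\le\kappa$.

It remains to give examples of equality. Let $n=1$. Any bounded function $b$ on $[0,S]$ comes from a speed $c$, through $t_\sigma=\int_0^\sigma e^{-b}$.

First take $b(\sigma)=\sum_{j\ge1}2^{-j\alpha}\cos(2^j\sigma)$ on $[0,2\pi]$, with $0<\alpha<1$. Then $\hat b(2^j)=\pi2^{-j\alpha}$, so $\theta\ge1-\alpha$. The speed is H\"older continuous of order $\alpha$, so $\kappa\le1-\alpha$ by \cite{CDGS} and Theorem \ref{main}. Hence $\kappa=\theta=1-\alpha$.

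Next take $b(\sigma)=\sigma^\alpha\cos(\sigma^{-\beta})$ on $(0,1]$, with $\beta>2\alpha>0$. Let $\varrho=|\eta|^{-1/(\beta+1)}$, and let $C'$ be a large constant. We apply van der Corput's second derivative test on $(0,C'\varrho]$ and the first derivative test on $[C'\varrho,1]$. This gives
$$
|\hat b(\eta)|\le C\big(\varrho^{\alpha+1+\beta/2}+|\eta|^{-1}\big),\qquad\text{so that}\qquad 2\theta\le\frac{\beta-2\alpha}{\beta+1}.
$$
For the opposite inequality, fix $\varepsilon_1>0$ so that $|J|=\varepsilon_1/\lambda$ implies $\lambda\ell(J^*)\le4$. Let $\varrho_1=\varepsilon_2\lambda^{-1/(\beta+1)}$, with $\varepsilon_2$ small. Every interval $J\subset[\varrho_1,2\varrho_1]$ of length $\varepsilon_1/\lambda$ contains several full oscillations of $b$. The minimum in \eqref{variance} is then at least $C^{-1}|J|\varrho_1^{2\alpha}$. Summing over such intervals, we get $P(\lambda)\ge C^{-1}\lambda\varrho_1^{2\alpha+1}$ for large $\lambda$. Therefore
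$$
\kappa=2\theta=\frac{\beta-2\alpha}{\beta+1}.
$$
This completes the proof. \qed

\subsection{Proof of Theorem \ref{exact}}

Let $d_\omega=\sum_j d_j\omega_j$. For complex $z$, consider the equation
\begin{equation}\label{full}
v''+z^2c^2v+d_0v'+(izd_\omega+d)v=0 .
\end{equation}
For real $z$ it is the Fourier transform of $\tilde Lu=0$ at $\xi=z\omega$. For $|z|\ge1$, the vector $Y=(v,v'/z)$ solves
$$
Y'=(z\cA+\mathcal B)Y,\qquad\|\mathcal B\|\le C .
$$
By Plancherel's theorem and continuity in $\xi$, the operator $\tilde L$ has loss $w$ if and only if $|Y(t)|\le e^{Cw(\lambda)}|Y(0)|$ for all solutions with $z=\lambda\ge2$, uniformly in $t$ and $\omega$. We write $\chi=(1+|m|^2)/m_1$. It is clear that ii) implies i).

\medskip
\emph{iii) implies ii).} By Proposition \ref{energy} and \eqref{gauge}, the energy $E=|\Gamma_mY|^2$ satisfies
$$
|E'|\le\Big(\frac{|\rho|}{m_1}+C\chi\Big)E .
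$$
So it changes at most by a factor $e^{Cw(\lambda)}$ between any two times. On intervals of length $2/\lambda$, the norm $|Y|$ changes at most by a constant factor. We may therefore assume that $t\ge2/\lambda$. Choose $t'\in[0,1/\lambda]$ and $t''\in[t-1/\lambda,t]$ at which $\chi\le C\lambda w(\lambda)$. At these two times, $E$ and $|Y|^2$ are comparable up to the factor $C\lambda w(\lambda)$. Hence
$$
|Y(t)|\le C\lambda w(\lambda)e^{Cw(\lambda)}|Y(0)|,
$$
which proves ii).

\medskip
\emph{i) implies iii).} Let $v$ solve \eqref{full} with $v(0)=1$ and $v'(0)=-iz$. The functions $v(T)$ and $v'(T)$ are entire in $z$, of exponential type at most $C$. By i), they are bounded by $Ce^{Cw(|\eta|)}$ at real points $\eta$.

We use the following form of the Phragm\'en--Lindel\"of theorem \cite[Ch.~III]{Ko}. If $f$ is entire of exponential type at most $C$, then for $y>0$
$$
\log|f(\lambda+iy)|\le Cy+\frac1\pi\int_\R\frac{y\log^+|f(\eta)|}{(\eta-\lambda)^2+y^2}\,d\eta,
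$$
provided that the integral converges. For any fixed $y\ge1$ and $z=\lambda+iy$, it gives
\begin{equation}\label{PL}
\log|Y(T)|\le Cw(\lambda).
\end{equation}

Let $W=\re(iY_2\bar Y_1)$, so that $W(0)=1$. As in \eqref{flux},
$$
W'\ge y\big(c^2|Y_1|^2+|Y_2|^2\big)-C|Y|^2,
$$
with $C$ independent of $z$. By \eqref{strict} we can fix $y$, independently of $\lambda$ and $\omega$, so large that $W'\ge|Y|^2$. Then $m=iY_2/Y_1$ is well defined, and $m_1=W/|Y_1|^2>0$. Moreover $\chi=|Y|^2/W\le W'/W$. By \eqref{PL},
$$
\int_0^T\chi\,dt\le\log W(T)\le Cw(\lambda).
$$
Finally, $m'=-iz(c^2-m^2)+O(1+|m|)$, so that
$$
|m'+i\lambda(c^2-m^2)|\le C(1+|m|^2).
$$
The last two inequalities give iii). \qed

\begin{thebibliography}{99}

\bibitem{BD1} R. Bessonov, S. Denisov, \emph{A spectral Szeg\H{o} theorem on the real line}, Adv. Math. 359 (2020), 106851.

\bibitem{BD2} R. Bessonov, S. Denisov, \emph{Szeg\H{o} condition, scattering, and vibration properties of Krein strings}, Invent. Math. 234 (2023), 291--373.

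\bibitem{CC} M. Cicognani, F. Colombini, \emph{Modulus of continuity of the coefficients and loss of derivatives in the strictly hyperbolic Cauchy problem}, J. Differential Equations 221 (2006), 143--157.

\bibitem{CDGS} F. Colombini, E. De Giorgi, S. Spagnolo, \emph{Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 6 (1979), 511--559.

\bibitem{CDF} F. Colombini, D. Del Santo, F. Fanelli, \emph{No loss of derivatives for hyperbolic operators with Zygmund-continuous coefficients in time}, arXiv:2001.09202.

\bibitem{CDFM} F. Colombini, D. Del Santo, F. Fanelli, G. M\'etivier, \emph{A well-posedness result for hyperbolic operators with Zygmund coefficients}, J. Math. Pures Appl. (9) 100 (2013), 455--475.

\bibitem{CJS} F. Colombini, E. Jannelli, S. Spagnolo, \emph{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 10 (1983), 291--312.

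\bibitem{CL} F. Colombini, N. Lerner, \emph{Hyperbolic operators with non-Lipschitz coefficients}, Duke Math. J. 77 (1995), 657--698.

\bibitem{CS} F. Colombini, S. Spagnolo, \emph{An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$}, Acta Math. 148 (1982), 243--253.

\bibitem{GG1} M. Ghisi, M. Gobbino, \emph{Optimal derivative loss for abstract wave equations}, Math. Ann. 386 (2023), 455--494.

\bibitem{GG2} M. Ghisi, M. Gobbino, \emph{Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers}, arXiv:2608.24286.

\bibitem{Ko} P. Koosis, \emph{The logarithmic integral I}, Cambridge University Press, 1988.

\bibitem{Ly} T. Lyons, \emph{Differential equations driven by rough signals (I): an extension of an inequality of L.~C.~Young}, Math. Res. Lett. 1 (1994), 451--464.

\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele, J. Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. 14 (2012), 421--464.

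\bibitem{T} S. Tarama, \emph{Energy estimate for wave equations with coefficients in some Besov type class}, Electron. J. Differential Equations 2007, No. 85.

\end{thebibliography}

\end{document}
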